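# Sharp dimension-free bounds on purity and entanglement loss in terms of physical implementability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The physical implementability $\nu$ of the inverse of a noise channel measures the cost of cancelling that noise. Guo and Yang showed that it also limits the loss of purity and logarithmic negativity, provided that the inverse has a special decomposition. In this work, we remove the assumptions on the inverse. Every invertible channel, in any dimension, retains at least a fraction $2^{-4\nu}$ of the purity of every input state. The exponent and the prefactor are optimal, and no such bound exists for classical channels. For $\nu<\log_2 3$, the optimal fraction is exactly $4/(1+2^\nu)^2$. Together with a converse, this shows that the worst-case loss of logarithmic purity equals $\nu+O(\nu^2)$ for every weak noise channel. Under a weak mixture of product channels, the logarithmic negativity decreases by at most $2\nu+O(\nu^2)$. The factor 2 is optimal, and no dimension-free bound on the negativity survives at $\nu=\log_2 3$.

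## Introduction

Noise limits present quantum processors by making their states more mixed and less entangled [1]. Its effect on expectation values can be cancelled by writing the inverse of the noise channel $\mathcal E$ as a signed combination of channels and sampling from it [2]. The logarithm of the least total weight of such a combination is the physical implementability $\nu(\mathcal E^{-1})$ [3, 4].

Does this cost also control the damage done by the noise? Guo and Yang [5] gave two positive answers for an input $\rho_0$ and its output $\rho$. If $\mathcal E$ and $\mathcal E^{-1}$ are combinations of mutually orthogonal unitary channels in dimension $d$, the purity $\mathcal P$ obeys

$$\log_2\frac{\mathcal P(\rho)d-1}{\mathcal P(\rho_0)d-1}\ge-2\nu(\mathcal E^{-1}).\tag{1}$$

If $\mathcal E^{-1}$ has an optimal decomposition into product channels, the logarithmic negativity $E_N$ obeys

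$$\Delta E_N:=E_N(\rho)-E_N(\rho_0)\ge-\nu(\mathcal E^{-1}).\tag{2}$$

Both hypotheses are restrictive. For example, the first excludes all nonunital noise.

Other descriptions of decoherence use the average-case unitarity [6] or a dominant Kraus operator [7, 8]. The closest result of this kind is due to Picozzi [9], who compared unitary recovery with general recovery, independently of the dimension. That comparison gives a purity bound for weak noise, as explained below, but the bound vanishes at $\nu=\log_2 3$.

Here we prove a purity inequality for all invertible channels and all noise strengths, and show that it is optimal. We then find the exact constant for $\nu<\log_2 3$. Finally, we derive from it a negativity inequality that assumes nothing about the form of the noise inverse. All results are analytical.

## Results

Let $\mathcal E(X)=\sum_iK_iXK_i^\dagger$ be a completely positive trace-preserving (CPTP) map from $d\times d$ matrices to themselves, invertible as a linear map. We write $\nu=\nu(\mathcal E^{-1})$ and

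$$\gamma=2^{\nu}=\min\Big\{\sum_l|q_l|\;\Big|\;\mathcal E^{-1}=\sum_lq_l\mathcal T_l,\ q_l\in\mathbb R,\ \mathcal T_l\text{ CPTP}\Big\}.$$

This minimum equals the diamond norm $\|\mathcal E^{-1}\|_\diamond$ [4, Theorem 3]. Unless stated otherwise, $\rho_0$ is a state of the system and an arbitrary finite-dimensional reference, and $\rho=(\mathcal E\otimes\mathcal I)(\rho_0)$. Identity operators on the reference are omitted. The purity is $\mathcal P(\rho)=\operatorname{Tr}[\rho^2]$.

Take an optimal decomposition and absorb $\sqrt{|q_l|}$ into the Kraus operators of $\mathcal T_l$. Trace preservation gives $\sum_lq_l=1$, so

$$\mathcal E^{-1}(X)=\sum_js_jF_jXF_j^\dagger,\qquad\sum_jF_j^\dagger F_j=\gamma I,\qquad\sum_{j:\,s_j=1}F_j^\dagger F_j=\frac{1+\gamma}2I,\tag{3}$$

with signs $s_j=\pm1$. We also use the set

$$\mathcal K(\mathcal E)=\Big\{\sum_ic_iK_i\;\Big|\;\sum_i|c_i|^2\le1\Big\}.$$

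For $L\in\mathcal K(\mathcal E)$, the map $\mathcal E-L(\cdot)L^\dagger$ is completely positive, because $I-cc^\dagger\ge0$. In particular, $\rho\ge L\rho_0L^\dagger$.

We begin with the spectrum of the output. Let $\Sigma_r(\rho)$ be the sum of the $r$ largest eigenvalues of $\rho$.

**Theorem 1.** For every invertible channel $\mathcal E$, every input $\rho_0$ and every $r$,

$$\Sigma_r(\rho_0)\le\gamma^2\,\Sigma_r(\rho).\tag{4}$$

*Proof.* After vectorization, $\mathcal E^{-1}\circ\mathcal E=\mathcal I$ reads

$$\sum_{i,j}s_j\,F_jK_i\otimes\overline{F_jK_i}=I\otimes I.$$

Tracing out the second factor gives

$$I=\sum_{i,j}M_{ji}F_jK_i,\qquad M_{ji}=\frac{s_j}{d}\,\overline{\operatorname{Tr}[F_jK_i]}.$$

The matrix $dM$ is a product of two matrices, with entries $s_j\overline{(F_j)_{xy}}$ and $\overline{(K_i)_{yx}}$, summed over the pair $(x,y)$. Their squared Hilbert–Schmidt norms are $\sum_j\operatorname{Tr}[F_j^\dagger F_j]=\gamma d$ and $\sum_i\operatorname{Tr}[K_i^\dagger K_i]=d$. The dimension therefore cancels in Hölder's inequality:

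$$\|M\|_1\le\frac{\sqrt{\gamma d}\,\sqrt d}{d}=\sqrt\gamma.$$

Take a singular value decomposition $M_{ji}=\sum_kh_ku_{jk}v_{ik}$, where $h_k\ge0$ and the columns of $u$ and $v$ are unit vectors. Set $G_k=\sum_ju_{jk}F_j$ and $L_k=\sum_iv_{ik}K_i$. Then

$$I=\sum_kh_kG_kL_k,\qquad\sum_kh_k\le\sqrt\gamma,\qquad\|G_k\|_\infty\le\sqrt\gamma,\qquad L_k\in\mathcal K(\mathcal E).\tag{5}$$

The bound on $G_k$ follows from Eq. (3) and the Cauchy–Schwarz inequality.

Now define

$$N_r(Z)=\sqrt{\Sigma_r(ZZ^\dagger)}=\max_{\Pi}\|Z\Pi\|_2,$$

where $\Pi$ runs over projectors of rank $r$. The second expression shows that $N_r$ is a norm and that $N_r(GZ)\le\|G\|_\infty N_r(Z)$. Multiplying Eq. (5) by $\rho_0^{1/2}$ on the right, we obtain

$$\sqrt{\Sigma_r(\rho_0)}\le\sqrt\gamma\sum_kh_k\sqrt{\Sigma_r(L_k\rho_0L_k^\dagger)}\le\gamma\sqrt{\Sigma_r(\rho)},$$

where the last step uses $L_k\rho_0L_k^\dagger\le\rho$. ∎

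Equation (4) says that $\rho_0$ is weakly majorized by $\gamma^2\rho$. Sums of an increasing convex function respect this order [10, Chapter II], so $\operatorname{Tr}[\rho_0^\alpha]\le\gamma^{2\alpha}\operatorname{Tr}[\rho^\alpha]$ for $\alpha>1$. This gives our main inequality.

**Corollary 1.** For every invertible channel $\mathcal E$ and every input $\rho_0$,

$$\boxed{\;\log_2\frac{\mathcal P(\rho)}{\mathcal P(\rho_0)}\ge-4\,\nu(\mathcal E^{-1}).\;}\tag{6}$$

More generally, the Rényi entropy of order $\alpha>1$ increases by at most $\frac{2\alpha}{\alpha-1}\nu(\mathcal E^{-1})$ bits.

In Methods we construct channels with $\gamma\to\infty$ and $\gamma^4\mathcal P(\rho)/\mathcal P(\rho_0)\to1$. Thus the constant 4 cannot be lowered, and no positive constant can be added to the right side of Eq. (6). The same channels show that the Rényi coefficients are optimal.

Corollary 1 has no classical counterpart. A square stochastic matrix whose inverse has $\ell_1$ operator norm at most 5 can spread a point mass uniformly over arbitrarily many points (see Methods).

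The ratio in Eq. (6) differs from that in Eq. (1), and some such change is necessary. Amplitude damping of strength at most $1/2$ maps a diagonal state other than $I/2$ to $I/2$, so the ratio in Eq. (1) can vanish for arbitrarily weak noise.

For weak and moderate noise, we can determine the best constant exactly. The proof composes the channel and its inverse in the opposite order.

**Theorem 2.** If $\gamma<3$, there is an operator $L\in\mathcal K(\mathcal E)$ with

$$L^\dagger L\ge\frac2{1+\gamma}I.\tag{7}$$

*Proof.* Let $\tau$ be any state of the system, and put $\ell_\tau=\max_{L\in\mathcal K(\mathcal E)}\operatorname{Tr}[\tau LL^\dagger]$. Tracing the vectorized form of $\mathcal E\circ\mathcal E^{-1}=\mathcal I$ against $\tau\otimes\bar\tau$ gives

$$1=\sum_{i,j}s_j\big|\operatorname{Tr}[\tau K_iF_j]\big|^2.$$

For each $j$, the Cauchy–Schwarz inequality gives

$$\sum_i\big|\operatorname{Tr}[\tau K_iF_j]\big|^2=\max_{L\in\mathcal K(\mathcal E)}\big|\operatorname{Tr}[(\tau^{1/2}L)(F_j\tau^{1/2})]\big|^2\le\ell_\tau\operatorname{Tr}[\tau F_j^\dagger F_j].$$

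Dropping the terms with $s_j=-1$ and using Eq. (3), we find $1\le\ell_\tau(1+\gamma)/2$. Hence $\ell_\tau\ge2/(1+\gamma)>1/2$ for every $\tau$. Lemma 1 in Methods now provides a single $L$ satisfying Eq. (7). ∎

For comparison, Picozzi's estimate [9] is $u\le e/(1-e)$, where $u$ and $e$ are the least errors of unitary and general recovery. Using the positive part of Eq. (3) as the recovery, it gives Eq. (7) with the constant $(3-\gamma)/2$. This agrees with Eq. (7) to first order in $\gamma-1$, but is strictly smaller for every $\gamma>1$.

To state a converse as well, let $\mathcal P_{\min}(\mathcal E)$ be the least output purity over pure inputs of the system and a reference. For a pure input with system marginal $\tau$, the output has the same nonzero spectrum as the Gram matrix $(\operatorname{Tr}[\tau K_i^\dagger K_j])_{ij}$. Therefore

$$\mathcal P_{\min}(\mathcal E)=\min_\tau\sum_{i,j}\big|\operatorname{Tr}[\tau K_i^\dagger K_j]\big|^2.\tag{8}$$

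**Corollary 2.** If $\gamma<3$, then

$$\boxed{\;\frac4{(1+\gamma)^2}\le\inf_{\rho_0}\frac{\mathcal P(\rho)}{\mathcal P(\rho_0)}\le\mathcal P_{\min}(\mathcal E)\le\frac{1+\gamma^{-2}}2.\;}\tag{9}$$

If $\mathcal E$ is also unital, then for inputs $\rho_0\ne I/d$ without a reference,

$$\frac{\mathcal P(\rho)d-1}{\mathcal P(\rho_0)d-1}\ge\kappa^2,\qquad\kappa:=\frac{3-\gamma}{1+\gamma}.\tag{10}$$

*Proof.* Take $L$ from Theorem 2. The operator $L\rho_0L^\dagger\le\rho$ has the same spectrum as $\rho_0^{1/2}L^\dagger L\rho_0^{1/2}\ge\frac2{1+\gamma}\rho_0$. Each ordered eigenvalue of $\rho$ is thus at least $2/(1+\gamma)$ times that of $\rho_0$, which proves the first inequality. The second follows by restricting to pure inputs.

The third is trivial if $\mathcal P_{\min}\le1/2$. Otherwise, Lemma 2 in Methods gives $\gamma\le(2\mathcal P_{\min}-1)^{-1/2}$, which is the claim. Equation (10) is the unital part of Lemma 2, applied to $\rho_0-I/d$. ∎

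Both ends of Eq. (9) are optimal for every $\gamma<3$.

- Depolarizing noise of rate $\varepsilon$ has $\gamma=[1+(1-2/d^2)\varepsilon]/(1-\varepsilon)$ [3, 5]. As $d\to\infty$, both $4/(1+\gamma)^2$ and the output purity of a pure state tend to $(1-\varepsilon)^2$.
- A qubit phase flip of probability $\varepsilon<1/2$ has $\gamma=1/(1-2\varepsilon)$ and attains the upper bound.

The two ends also agree to first order in $\gamma-1$. Hence every weak noise channel satisfies

$$\sup_{\rho_0}\log_2\frac{\mathcal P(\rho_0)}{\mathcal P(\rho)}=\nu(\mathcal E^{-1})+O(\nu^2),\tag{11}$$

with an absolute constant in the remainder. Likewise, $\log_2\kappa^2=-2\nu+O(\nu^2)$, so Eq. (10) extends Eq. (1) to all unital channels at first order.

We now turn to entanglement, measured by $E_N(\rho)=\log_2\|\rho^{{\rm T}_B}\|_1$ [11]. Some locality assumption on the noise is needed, since a nonlocal unitary has $\nu=0$ and can remove entanglement. We consider mixtures of product channels,

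$$\mathcal E=\sum_mp_m\,\mathcal T_m^A\otimes\mathcal T_m^B,\qquad p_m\ge0,\quad\sum_mp_m=1.\tag{12}$$

These describe local noise with arbitrary classical correlations. Each party may also hold an idle ancilla, and ${\rm T}_B$ then acts on the ancilla of $B$ as well.

Let $a_{mi}$ and $b_{mk}$ be the Kraus operators of $\mathcal T_m^A$ and $\mathcal T_m^B$. The map $\mathcal E^{{\rm T}_B}={\rm T}_B\circ\mathcal E\circ{\rm T}_B$ is a channel with Kraus operators $\sqrt{p_m}\,a_{mi}\otimes\bar b_{mk}$, and it maps $\rho_0^{{\rm T}_B}$ to $\rho^{{\rm T}_B}$. The next theorem compares its purity loss with that of $\mathcal E$.

**Theorem 3.** Every mixture of product channels satisfies

$$\sqrt{\mathcal P_{\min}(\mathcal E^{{\rm T}_B})}\ge2\sqrt{\mathcal P_{\min}(\mathcal E)}-1.\tag{13}$$

*Proof.* Let $|\psi\rangle$ be a pure input with marginals $\tau_A$ and $\tau_B$, and let $\langle\cdot\rangle$ denote its expectation values. For fixed $m,m'$, set $S_{ij}=a_{m'j}^\dagger a_{mi}$ and $T_{kl}=\overline{b_{m'l}^\dagger b_{mk}}$. Define nonnegative numbers $f,x,y$, depending on $m,m'$, by

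$$f^2=\sum_{i,j,k,l}|\langle S_{ij}\otimes T_{kl}\rangle|^2,\qquad x^2=\sum_{i,j}|\langle S_{ij}\rangle|^2,\qquad y^2=\sum_{k,l}|\langle T_{kl}\rangle|^2.$$

The output purity of $\mathcal E^{{\rm T}_B}$ on $|\psi\rangle$ is $\sum_{m,m'}p_mp_{m'}f^2$. The output purity of $\mathcal E$ on a purification of $\tau_A\otimes\bar\tau_B$ is $\sum_{m,m'}p_mp_{m'}x^2y^2$, and this is at least $\mathcal P_{\min}(\mathcal E)$.

Choose a matrix $c$ with $\|c\|_2=1$ such that $S=\sum_{i,j}c_{ji}S_{ij}$ has $\langle S\rangle=x$. The columns $(a_{mi})_i$ and $(a_{m'j})_j$ are isometries, so $\|S\|_\infty\le\|c\|_\infty\le1$. In the same way, choose a contraction $T$ with $\langle T\rangle=y$. The Cauchy–Schwarz inequality gives $f\ge|\langle S\otimes T\rangle|$.

The components of $S^\dagger|\psi\rangle$ and $T|\psi\rangle$ along $|\psi\rangle$ are $x$ and $y$, and both vectors have norm at most one. Hence

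$$f\ge xy-\sqrt{(1-x^2)(1-y^2)}\ge2xy-1.$$

Applying Minkowski's inequality to $2xy\le f+1$ with weights $p_mp_{m'}$, and then minimizing over $|\psi\rangle$, proves Eq. (13). ∎

By Eqs. (9) and (13), $\mathcal P_{\min}(\mathcal E^{{\rm T}_B})\ge\kappa^2$ whenever $\gamma<3$. This exceeds $1/2$ when $\gamma<7-4\sqrt2$. Lemma 2, applied to $\mathcal E^{{\rm T}_B}$, then gives

$$\|\rho^{{\rm T}_B}\|_1\ge\sqrt{2\kappa^2-1}\,\|\rho_0^{{\rm T}_B}\|_1.$$

Since the channel $\mathcal E^{{\rm T}_B}$ cannot increase the trace norm, we obtain our second main inequality.

**Corollary 3.** For every mixture of product channels with $\gamma<7-4\sqrt2\approx1.34$, and every input,

$$\boxed{\;0\ge\Delta E_N\ge\tfrac12\log_2(2\kappa^2-1)=-2\,\nu(\mathcal E^{-1})-O(\nu^2).\;}\tag{14}$$

Two examples in Methods show that the form of this result is necessary. First, the coefficient 2 cannot be lowered, even for arbitrarily weak mixtures of product unitaries. In particular, Eq. (2) is false without its hypothesis on the inverse. Second, mixtures of product unitaries with $\gamma\le3$ can remove an arbitrarily large amount of logarithmic negativity, so a restriction on the noise strength cannot be avoided.

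For pure inputs, Eq. (2) can also be strengthened within its own setting.

**Theorem 4.** Suppose $\mathcal E^{-1}=\sum_lq_l\,\mathcal T_l^A\otimes\mathcal T_l^B$ with local channels $\mathcal T_l^A,\mathcal T_l^B$. For every pure input,

$$\Delta E_N\ge-\log_2\frac{1+\sum_l|q_l|}2.\tag{15}$$

*Proof.* Write the input in Schmidt form as $\sum_s\sqrt{\pi_s}|ss\rangle$, and let $|\Omega\rangle=\sum_s|ss\rangle$. Then $\|\rho_0^{{\rm T}_B}\|_1=(\sum_s\sqrt{\pi_s})^2=\langle\Omega|\rho_0|\Omega\rangle$ [11]. We have $\rho_0=\sum_lq_l\omega_l$, where $\omega_l=(\mathcal T_l^A\otimes\mathcal T_l^B)(\rho)$ is a state. The partial transpose of $|\Omega\rangle\langle\Omega|$ has operator norm one, so

$$0\le\langle\Omega|\omega_l|\Omega\rangle\le\|\omega_l^{{\rm T}_B}\|_1\le\|\rho^{{\rm T}_B}\|_1.$$

Drop the terms with $q_l<0$. The remaining coefficients sum to $(1+\sum_l|q_l|)/2$. ∎

Under the hypothesis of Eq. (2), this replaces $\nu$ by $\log_2\frac{1+\gamma}2=\nu/2+O(\nu^2)$. If only one $q_l$ is positive, the loss is at most $\log_2\sqrt{\sum_lq_l^2}$. For such decompositions and pure inputs, this proves the root-mean-square bound observed numerically in Ref. [5].

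## Discussion

We have shown that the cost of inverting a noise channel bounds its purity loss with no structural assumption and no dependence on the dimension. For weak noise, the cost and the worst-case purity loss determine each other to first order. This establishes, for purity, the proposal of Ref. [5] that physical implementability is a universal measure of decoherence. For logarithmic negativity under correlated local noise, the proposal holds at weak noise with the optimal coefficient 2, and fails at strong noise.

The inequalities also give lower bounds on the cost of error cancellation. If a channel turns a single pure state into a state of purity $\mathcal P$, then $\gamma\ge\mathcal P^{-1/4}$. If $\mathcal P\ge1/4$, this improves to $\gamma\ge2\mathcal P^{-1/2}-1$. Neither estimate requires process tomography.

Equations (1) and (2) remain useful under their own hypotheses, where they can be stronger than our general bounds. Three questions are left open:

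- the exact purity constant for $\gamma>3$, which we determine only asymptotically;
- the threshold between $7-4\sqrt2$ and $3$ at which dimension-free negativity bounds cease to exist;
- the extension of Corollary 3 to noise involving classical communication.

## Methods

### Dominant Kraus operators

The two lemmas below hold for any channel with equal input and output dimensions. The first is the rounding argument of Picozzi [9], whose proof we include in the form that we need.

**Lemma 1.** Let $\ell>1/2$. Suppose that $\max_{L\in\mathcal K(\mathcal E)}\operatorname{Tr}[\tau L^\dagger L]\ge\ell$ for all states $\tau$. Then some $L\in\mathcal K(\mathcal E)$ satisfies $L^\dagger L\ge\ell I$. The same conclusion holds if $L^\dagger L$ is replaced by $LL^\dagger$ in the hypothesis.

*Proof.* For $L=\sum_ic_iK_i$, both traces are bilinear in $\tau$ and $cc^\dagger$. The minimax theorem therefore gives one density matrix on the Kraus index that works for all $\tau$. Diagonalizing it yields a Kraus representation $\{L_k\}\subset\mathcal K(\mathcal E)$ and probabilities $w_1\ge w_2\ge\cdots$ such that

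$$\sum_kw_kL_k^\dagger L_k\ge\ell I\qquad\text{or}\qquad\sum_kw_kL_kL_k^\dagger\ge\ell I,$$

respectively. Taking the trace gives $w_1\ge\ell$.

Let $x$ be the least eigenvalue of $L_1^\dagger L_1$, which is also that of $L_1L_1^\dagger$. Trace preservation gives $\|L_k\|_\infty^2\le1-x$ for $k\ge2$. Evaluating the operator inequality on the corresponding eigenvector gives $\ell\le w_1x+(1-w_1)(1-x)$, that is,

$$2\ell-1\le(2w_1-1)(2x-1).$$

Since $0<2w_1-1\le1$ and $2\ell-1>0$, it follows that $x\ge\ell$. ∎

**Lemma 2.** Suppose $L\in\mathcal K(\mathcal E)$ and $L^\dagger L\ge\ell I$ with $\ell>1/2$. Then

$$\|(\mathcal E\otimes\mathcal I)(X)\|_1\ge(2\ell-1)\|X\|_1$$

for all $X$, so $\mathcal E$ is invertible and $\gamma\le1/(2\ell-1)$. If $\mathcal E$ is unital, also $\|\mathcal E(X)\|_2\ge(2\ell-1)\|X\|_2$. Whenever $\mathcal P_{\min}(\mathcal E)>1/2$, such an $L$ exists with $2\ell-1=\sqrt{2\mathcal P_{\min}(\mathcal E)-1}$.

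*Proof.* Since $\|L^{-1}\|_\infty^2\le1/\ell$, we have $\|LXL^\dagger\|_p\ge\ell\|X\|_p$ for $p=1,2$. The remainder $\mathcal R=\mathcal E-L(\cdot)L^\dagger$ is completely positive, so $\|\mathcal R\|_\diamond=\|\mathcal R^\dagger(I)\|_\infty\le1-\ell$ [12]. The triangle inequality proves the first claim.

In the unital case, also $\mathcal R(I)=I-LL^\dagger\le(1-\ell)I$. With Kraus operators $R_i$ for $\mathcal R$,

$$\big|\operatorname{Tr}[Y^\dagger\mathcal R(X)]\big|\le\sum_i\|Y^\dagger R_i\|_2\|XR_i^\dagger\|_2\le(1-\ell)\|X\|_2\|Y\|_2,$$

which proves the second claim.

Finally, the largest eigenvalue of the Gram matrix in Eq. (8) is $x=\max_{L\in\mathcal K(\mathcal E)}\operatorname{Tr}[\tau L^\dagger L]$. This matrix has unit trace, so $\mathcal P_{\min}\le x$ and $\mathcal P_{\min}\le x^2+(1-x)^2$. Thus $2x-1\ge\sqrt{2\mathcal P_{\min}-1}$ for every $\tau$, and Lemma 1 applies. ∎

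### A noise model that saturates the purity bound

In dimension $n+1$, let $P=|0\rangle\langle0|$ and $Q=I-P$. For $0<\delta<\varepsilon<1$, define the channel

$$\mathcal E(X)=KXK+(1-\delta)\operatorname{Tr}[PX]\,\frac Qn+\varepsilon\operatorname{Tr}[QX]\,P,\qquad K=\sqrt\delta\,P+\sqrt{1-\varepsilon}\,Q.$$

The state $|0\rangle$ leaks uniformly into the other levels, and these decay back to $|0\rangle$.

If $Y=\mathcal E(X)$, then $\operatorname{Tr}[PY]=(\delta-\varepsilon)\operatorname{Tr}[PX]+\varepsilon\operatorname{Tr}[Y]$. Solving for $\operatorname{Tr}[PX]$ and then for the other blocks gives

$$\mathcal E^{-1}(Y)=\frac{PYQ+QYP}{\sqrt{\delta(1-\varepsilon)}}+\frac{QYQ}{1-\varepsilon}+\frac{\operatorname{Tr}[(\varepsilon I-P)Y]}{\varepsilon-\delta}\Big(P-\frac{1-\delta}{1-\varepsilon}\,\frac Qn\Big).\tag{16}$$

The map $Y\mapsto PYQ+QYP=\frac12[Y-(P-Q)Y(P-Q)]$ has diamond norm at most one. Bounding the three terms separately, we find

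$$\gamma\le\frac1{\sqrt{\delta(1-\varepsilon)}}+\frac1{1-\varepsilon}+\frac{2-\varepsilon}{(\varepsilon-\delta)(1-\varepsilon)}.$$

Choose $\delta=\varepsilon^4$. Then $\gamma\le\varepsilon^{-2}(1+O(\varepsilon))$, uniformly in $n$. For $\rho_0=P$ and $\alpha>1$,

$$\operatorname{Tr}[\rho^\alpha]=\delta^\alpha+(1-\delta)^\alpha n^{1-\alpha}\xrightarrow{\,n\to\infty\,}\varepsilon^{4\alpha}.$$

For sufficiently large $n$, these estimates and Corollary 1 give

$$1\le\gamma^{2\alpha}\operatorname{Tr}[\rho^\alpha]\le1+O(\varepsilon).$$

Letting $\varepsilon\to0$ forces $\gamma\to\infty$ and proves the optimality claims for Corollary 1.

For the classical example, restrict the channel to diagonal matrices and set $\delta=0$ and $\varepsilon=1/2$. The first term of Eq. (16) is absent, and the other two have $\ell_1$ operator norms at most 2 and 3. Nevertheless, $P$ is mapped to $Q/n$, whose purity is $1/n$. In the quantum case, it is the coherence between $P$ and $Q$ that keeps $\delta$ away from zero.

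### From partial transposes to physical states

The next lemma turns any loss of trace norm under $\mathcal E^{{\rm T}_B}$ into a loss of negativity for a physical state. It uses the Hadamard construction familiar from private states [13]. Idle ancillas preserve both $\gamma$ and the form of Eq. (12).

**Lemma 3.** For every nonzero Hermitian $X$ on $AB$, there is a sequence of input states with local ancillas such that

$$2^{\Delta E_N}\longrightarrow\frac{\|\mathcal E^{{\rm T}_B}(X)\|_1}{\|X\|_1}.$$

*Proof.* Let $N$ be a power of 2, and let $H$ be a real symmetric orthogonal $N\times N$ matrix with entries $\pm N^{-1/2}$. On the ancillas, set

$$Y=\sum_{u,v}H_{uv}|uu\rangle\langle vv|,\qquad\Pi=\sum_u|uu\rangle\langle uu|.$$

Since $|Y|=\Pi$, the operator

$$\rho_0\propto X^{{\rm T}_B}\otimes Y+\|X^{{\rm T}_B}\|_\infty\,I\otimes\Pi$$

is positive. We have $\|Y^{{\rm T}_B}\|_1=\sum_{u,v}|H_{uv}|=N^{3/2}$ and $\|\Pi^{{\rm T}_B}\|_1=N$. Up to their common normalization, the trace norms of $\rho_0^{{\rm T}_B}$ and $\rho^{{\rm T}_B}$ are therefore

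$$N^{3/2}\|X\|_1+O(N)\qquad\text{and}\qquad N^{3/2}\|\mathcal E^{{\rm T}_B}(X)\|_1+O(N).$$

Let $N\to\infty$. ∎

### Weak correlated dephasing noise

Let $D=\operatorname{diag}(e^{i\theta\xi_1},\dots,e^{i\theta\xi_n})$, where the $\xi_s$ are independent uniform signs and $\theta$ is small. Let $\mathcal E$ apply the random unitary $D\otimes\bar D$.

The mean of this unitary belongs to $\mathcal K(\mathcal E)$. It is diagonal, with entries $1$ and $\cos^2\theta$. Lemma 2 therefore gives, uniformly in $n$,

$$\nu\le-\log_2(2\cos^4\theta-1)=\frac{4\theta^2}{\ln2}+O(\theta^4).$$

The channel $\mathcal E^{{\rm T}_B}$ applies $D\otimes D$. It fixes $|ss\rangle\langle ss|$ and multiplies $|ss\rangle\langle tt|$ by $b=\cos^22\theta$ for $s\ne t$. Take

$$X=\Phi-\frac{1-b}n\sum_s|ss\rangle\langle ss|,\qquad\Phi=\frac1n\sum_{s,t}|ss\rangle\langle tt|.$$

Then $\mathcal E^{{\rm T}_B}(X)=b\,\Phi$ and $\|X\|_1=1+(1-b)(1-2/n)$. By Lemma 3, as $n\to\infty$ there are inputs whose loss $-\Delta E_N$ approaches

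$$\log_2\frac{2-b}b=\frac{8\theta^2}{\ln2}+O(\theta^4).$$

Letting $\theta\to0$ shows that the coefficient 2 in Eq. (14) is optimal.

### Strong correlated dephasing noise

This example adapts the failure of norm-controlled inversion in measure algebras [14]. Each party holds $n$ qubits, with basis states $|s\rangle$ for $s\in\{0,1\}^n$.

Let $W$ be diagonal, with independent uniform cube roots of unity as entries. Independently, let $Z$ apply a phase flip to each qubit with probability $1/4$. Its diagonal entries have correlations $g_{st}=2^{-|s\oplus t|}$, where $|s\oplus t|$ is the Hamming distance. Let $\mathcal E$ apply the identity with probability $1/2$, and the random unitary $W\otimes WZ$ otherwise.

Averaging over $W$ removes $|st\rangle\langle s't'|$ unless $(s',t')$ equals $(s,t)$ or $(t,s)$. Hence $\mathcal E$ multiplies matrix elements as follows.

| Matrix element | $\mathcal E$ | $\mathcal T:=2\mathcal I-\mathcal E^{-1}$ |
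|---|---|---|
| diagonal | $1$ | $1$ |
| $\lvert st\rangle\langle ts\rvert$ with $s\ne t$ | $(1+g_{st})/2$ | $2g_{st}/(1+g_{st})$ |
| all others | $1/2$ | $0$ |

The multipliers of $\mathcal T$ form a direct sum of $1\times1$ and $2\times2$ blocks, with unit diagonal and off-diagonal entries in $[0,1]$. This matrix is positive semidefinite, so $\mathcal T$ is a channel. Thus $\mathcal E^{-1}=2\mathcal I-\mathcal T$ gives $\gamma\le3$ for every $n$.

On the other hand, $\mathcal E^{{\rm T}_B}$ multiplies $|ss\rangle\langle tt|$ by $(1+g_{st})/2$. Identify the span of the vectors $|ss\rangle$ with $n$ qubits, and define the states

$$\sigma_j=\left[\frac12\begin{pmatrix}1&2^{-j}\\2^{-j}&1\end{pmatrix}\right]^{\otimes n},\qquad j=0,1,2,\dots$$

Their entries are $2^{-n}g_{st}^{\,j}$, so $\mathcal E^{{\rm T}_B}(\sigma_j)=(\sigma_j+\sigma_{j+1})/2$. For $X=\sum_{j=0}^{k-1}(-1)^j\sigma_j$, the image telescopes, giving $\|\mathcal E^{{\rm T}_B}(X)\|_1\le1$.

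The $\sigma_j$ are tensor powers of distinct commuting qubit states. By the law of large numbers, they become perfectly distinguishable as $n\to\infty$, so $\|X\|_1\to k$. Lemma 3 then gives inputs with $-\Delta E_N\ge\log_2k-o(1)$. Since $k$ is arbitrary, the loss of logarithmic negativity is unbounded, although $\nu\le\log_23$.

## References

[1] J. Preskill, Quantum computing in the NISQ era and beyond, *Quantum* **2**, 79 (2018).

[2] K. Temme, S. Bravyi, and J. M. Gambetta, Error mitigation for short-depth quantum circuits, *Phys. Rev. Lett.* **119**, 180509 (2017).

[3] J. Jiang, K. Wang, and X. Wang, Physical implementability of linear maps and its application in error mitigation, *Quantum* **5**, 600 (2021).

[4] B. Regula, R. Takagi, and M. Gu, Operational applications of the diamond norm and related measures in quantifying the non-physicality of quantum maps, *Quantum* **5**, 522 (2021).

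[5] Y. Guo and S. Yang, Noise effects on purity and quantum entanglement in terms of physical implementability, arXiv:2207.01403 (2022).

[6] J. J. Wallman, C. Granade, R. Harper, and S. T. Flammia, Estimating the coherence of noise, *New J. Phys.* **17**, 113020 (2015).

[7] A. Carignan-Dugas, M. Alexander, and J. Emerson, A polar decomposition for quantum channels (with applications to bounding error propagation in quantum circuits), *Quantum* **3**, 173 (2019).

[8] C.-H. F. Fung and H. F. Chau, Relation between physical time-energy cost of a quantum process and its information fidelity, *Phys. Rev. A* **90**, 022333 (2014).

[9] D. Picozzi, Fidelity determines the minimum error of quantum recovery, arXiv:2611.07344 (2026).

[10] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[11] G. Vidal and R. F. Werner, Computable measure of entanglement, *Phys. Rev. A* **65**, 032314 (2002).

[12] J. Watrous, *The Theory of Quantum Information* (Cambridge University Press, 2018).

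[13] K. Horodecki, Ł. Pankowski, M. Horodecki, and P. Horodecki, Low-dimensional bound entanglement with one-way distillable cryptographic key, *IEEE Trans. Inf. Theory* **54**, 2621 (2008).

[14] N. Nikolski, In search of the invisible spectrum, *Ann. Inst. Fourier* **49**, 1925 (1999).
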